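\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\upshape(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}

\title{Causal Mediation Analysis: The Percentile Bootstrap Is Uniformly Valid up to a Sharp Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence intervals for indirect effects are usually computed by the bootstrap. The bootstrap is inconsistent when the mediating pathways are weak, and its use in that case has rested on simulation. We prove that the percentile interval nevertheless has a uniform coverage guarantee. For Gaussian coefficient estimates, a percentile limit with nominal error $a<1/3$ has actual error at most $2a$, whatever the number of mediators, their correlations and their effect sizes. The constant $2$ is sharp. The two-sided error is at most $5/4$ times the nominal error, and its worst-case ratio tends to one in the tails. Thus a nominal 95\% interval always has coverage above 93.8\%, and a nominal 96\% interval is a valid 95\% interval. We show that the coverage bounds hold asymptotically in the partially linear mediation model with data-adaptive confounding control, allowing $o(n/\log^3 n)$ mediators with no sparsity or minimum signal strength. For pathways through several stages of mediators, the error inflation is bounded in terms of the number of stages alone. The Sobel, basic and bias-corrected limits have unbounded inflation even with one mediator.
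\end{abstract}

\section{Introduction}

Mediation analysis asks how much of a treatment effect passes through intermediate variables. In linear and partially linear models the answer is an inner product $\alpha^\top\beta$, where $\alpha$ contains the effects of treatment on the mediators and $\beta$ the effects of the mediators on the outcome. Each vector is easy to estimate, but the gradient of their product vanishes at $\alpha=\beta=0$. Near that point the normal approximation of Sobel (1982) fails, and the law of the estimate depends on local parameters that cannot be estimated consistently.

The standard response is to bootstrap (Bollen and Stine, 1990; MacKinnon et al., 2004; Preacher and Hayes, 2008). However, the bootstrap is itself inconsistent where the gradient vanishes (Chen and Fang, 2019), so the choice among bootstrap intervals has been debated through simulation. These studies tend to find that the percentile interval performs well, while its bias-corrected refinement can be liberal (Fritz et al., 2012; Hayes and Scharkow, 2013; van Garderen and van Giersbergen, 2024). In the Gaussian model the percentile interval is also the flat-prior credible interval, which Berger and Bernardo (1989) compared with reference-prior inference for a product of two means. Efron and Tibshirani (1998) related the error of bootstrap probabilities to the curvature of the null hypothesis. Their expansions require small curvature, whereas here it is unbounded. To our knowledge, no uniform coverage guarantee has been proved for the percentile interval, even with one mediator.

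Theoretical work has instead developed other procedures. Miles and Chambaz (2021) and He et al.\ (2024) construct tests of no mediation. Bei and Navjeevan (2026) show that regular and quantile-unbiased estimation are impossible near the degenerate point, and obtain uniformly valid minimum-distance intervals in fixed dimension. With many mediators, inference is available under sparsity (Zhou et al., 2020), or in Gaussian linear models with aggregate signal bounded away from zero (Lahiry et al., 2026).

Our starting point is the work of Jones, Ertefaie and Strawderman (2021), henceforth JES. They control confounding by machine learning, select mediators by a weighted lasso, and form percentile intervals by perturbing the penalized fit. Their bootstrap theory holds for fixed coefficients and a fixed number of mediators. They leave open how the bootstrap behaves when that number grows.

In this paper, we show that the percentile bootstrap of the unpenalized fit can be trusted without being consistent. Its one-sided error is at most twice the nominal error, uniformly over the coefficients and the number of mediators. Sections \ref{sec:problem} and \ref{sec:method} describe the problem and the procedure. Section \ref{sec:theory} states the exact Gaussian inequality, carries it to the semiparametric model with a growing number of mediators, treats longer pathways, and shows that three competing intervals have no such guarantee. Proofs are in the Appendix.

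\section{Defining the Inference Problem}\label{sec:problem}

\subsection{Model Statement}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The standard Gaussian density in any dimension is $\phi$. On the line its distribution function is $\Phi$, with $\bar\Phi=1-\Phi$ and $z_a=\bar\Phi^{-1}(a)$.

We observe $n$ independent copies of $(D,X,M,Y)$, consisting of a binary treatment, confounders, $p$ candidate mediators and an outcome. With $Z=(D,M^\top)^\top$ and $\theta_0=(\gamma_0,\beta_0^\top)^\top$, the model of JES is
\begin{equation}\label{eq:model}
\begin{aligned}
Y&=Z^\top\theta_0+\psi_Y(X)+\epsilon, &\E(\epsilon\mid X,D,M)&=0,\\
M&=\alpha_0D+\psi_M(X)+\eta, &\E(\eta\mid X,D)&=0.
\end{aligned}
\end{equation}
The functions $\psi_Y,\psi_M$ are unknown, and the errors may be heteroskedastic. Let $\mu_{Y0},\mu_{D0},\mu_{M0}$ and $\mu_{Z0}$ be the conditional means given $X$ of the indicated variables. Subtracting them removes $\psi_Y$ and $\psi_M$ from \eqref{eq:model} (Robinson, 1988). The distribution of the data, including $p$, may change with $n$.

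\subsection{Causal Estimand}

Under the usual identification conditions, the natural indirect effect through all candidates is $\alpha_0^\top\beta_0$ (VanderWeele and Vansteelandt, 2014). We consider more generally
\[
\tau_0=\alpha_0^\top\Lambda\beta_0
\]
for a given nonzero matrix $\Lambda$. This includes the contribution $\tau_0(\M)=\sum_{j\in\M}\alpha_{0j}\beta_{0j}$ of any set $\M$ of mediators, and contrasts between such contributions.

JES target the natural indirect effect through $\M^*=\{j:\alpha_{0j}\beta_{0j}\ne0\}$. They show that it equals $\alpha_0^\top\beta_0$ when $\beta_0$ vanishes outside $\M^*$, or when the mediator errors inside and outside $\M^*$ are uncorrelated. Our results then apply to their estimand as well.

\subsection{Our Contribution}

We seek coverage along every sequence of distributions in the model. Pointwise theory does not provide this.

\begin{remark}\label{rem:lasso}
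Take $p=1$, $\alpha_0=1$ and Gaussian errors, and use the tuning rates in the bootstrap theorem of JES. When $\beta_0=0$, their perturbed lasso estimate of $\beta_0$ is zero with probability tending to one. By contiguity the same holds when $\beta_0=n^{-1/2}$. The percentile interval then collapses to $\{0\}$ and its coverage tends to zero. This is the familiar cost of the oracle property (Leeb and P\"otscher, 2008).
\end{remark}

Removing the penalty avoids this collapse, but the bootstrap remains inconsistent near $\alpha_0=\beta_0=0$. We therefore bound its error rate directly. A conditioning argument reduces any number of mediators to one. In the resulting planar problem, the bootstrap tail probability is at least a certain function of the distance to the null hypothesis, and the sampling tail of that distance is at most twice the same function.

\section{Methodology}\label{sec:method}

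\subsection{Confounding Control and Resampling}

Split the sample into a fixed number of folds of nearly equal size. For each fold, estimate the conditional means from the other folds, and denote the predictions at $X_i$ by $\hat\mu_{Yi}$ and $\hat\mu_{Zi}=(\hat\mu_{Di},\hat\mu_{Mi}^\top)^\top$. Any learner may be used, provided that $\hat\mu_Z$ is trained without the outcomes $Y_i$.

Draw weights $G_1,\ldots,G_n$ independently of the data. They may be the multinomial counts of Efron's bootstrap, or independent standard exponentials as in the perturbation bootstrap. Holding the nuisance fits fixed, compute
\begin{equation}\label{eq:boot}
\begin{aligned}
\hat\alpha^b&=\arg\min_\alpha\sum_iG_i\,|M_i-\hat\mu_{Mi}-(D_i-\hat\mu_{Di})\alpha|^2,\\
\hat\theta^b&=\arg\min_\theta\sum_iG_i\{Y_i-\hat\mu_{Yi}-(Z_i-\hat\mu_{Zi})^\top\theta\}^2,
\end{aligned}
\end{equation}
taking minimum-norm solutions in case of ties. Let $\hat\beta^b$ be the last $p$ coordinates of $\hat\theta^b$, and put $\hat\tau^b=\hat\alpha^{b\top}\Lambda\hat\beta^b$. The percentile limits $L_a$ and $U_a$ are the $a$ and $1-a$ quantiles of $\hat\tau^b$ given the data. The interval $[L_a,U_a]$ has nominal coverage $1-2a$.

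Our results show that $a=2\delta/5$ guarantees asymptotic coverage $1-\delta$. For $\delta=0.05$ one reports the 2nd and 98th percentiles. Where the normal approximation holds, this lengthens the usual interval by less than 5\%.

\subsection{Performing Inference Post-Selection}

The interval for the total indirect effect involves no selection, so it may be reported alongside any selected set $\hat\M$. Intervals for $\tau_0(\hat\M)$ and $\tau_0(\hat\M^c)$ show how much of the effect the selection captures and omits. Theorem \ref{thm:semi} below is uniform in $\Lambda$, so it applies to each of these when $\hat\M$ is chosen on an independent sample. If $\hat\M$ is chosen on the same sample from a list of fixed length, assign tail levels $a_\M$ with $\sum_\M a_\M\le2\delta/5$. A union bound then gives asymptotic coverage $1-\delta$ for $\tau_0(\hat\M)$ under any selection rule.

\section{Theoretical Results}\label{sec:theory}

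\subsection{Bootstrap Theory in the Gaussian Experiment}

Call a function on $\R^{p_1}\times\cdots\times\R^{p_k}$ \emph{$k$-affine} if it is affine in each block when the others are fixed. Indirect effects are 2-affine in $(\alpha,\beta)$. For a nonconstant $k$-affine target $\tau(\vartheta)$, consider the estimate and bootstrap replicate
\[
\hat\vartheta=\vartheta+\Sigma^{1/2}\xi,\qquad \hat\vartheta^b=\hat\vartheta+\Sigma^{1/2}\xi'.
\]
Here $\xi,\xi'$ are independent standard Gaussian vectors, and $\Sigma$ is positive definite and block diagonal. Correlations within a block are arbitrary. In \eqref{eq:model}, the block-diagonal structure comes from $\E(\epsilon\mid X,D,M)=0$, which makes the scores of the two equations uncorrelated.

Let $\Q_k$ be the class of nonzero $k$-affine functions that vanish at the origin, with blocks of any dimensions. Then $q(x)=\tau(\vartheta+\Sigma^{1/2}x)-\tau(\vartheta)$ belongs to $\Q_k$. Define
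\[
\pi_q(z)=\Prob\{q(z+\xi')\ge0\},\qquad e_q(a)=\Prob\{\pi_q(\xi)\le a\}.
\]
Since $q$ takes both signs, $\pi_q$ is a nonconstant real-analytic function, and $\pi_q(\xi)$ has no atoms. The percentile limits formed from $\tau(\hat\vartheta^b)$ therefore satisfy
\[
\Prob\{\tau(\vartheta)>U_a\}=e_q(a),\qquad \Prob\{\tau(\vartheta)<L_a\}=e_{-q}(a).
\]

\begin{theorem}\label{thm:main}
Let $0<a<1/3$.
\begin{enumerate}
\item For every $q\in\Q_2$, $e_q(a)\le2a$.
\item For every $q\in\Q_2$, $e_q(a)+e_{-q}(a)\le2a+\bar\Phi(2z_a-z_{2a})\le5a/2$.
\item As $a\to0$,
\[
\sup_{q\in\Q_2}\frac{e_q(a)}{a}\to2
\qquad\text{and}\qquad
\sup_{q\in\Q_2}\frac{e_q(a)+e_{-q}(a)}{2a}\to1 .
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is proved in Appendix \ref{app:main}. At $a=0.025$ the first bound in (ii) is below $0.062$. Part (iii) shows that the factor in (i) cannot be improved, and a single mediator suffices to approach it. It also shows that at small levels an excess of errors on one side is offset on the other.

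\begin{remark}
Some condition such as independence of the blocks is needed. If the errors in $\hat\alpha$ and $\hat\beta$ are identical and $\alpha=\beta=0$, then almost every bootstrap replicate is positive and the coverage is zero.
\end{remark}

\subsection{A Growing Number of Mediators}

We return to \eqref{eq:model}. Suppose that $H_0=\operatorname{Var}\{Z-\mu_{Z0}(X)\}$ is nonsingular, and put $R=H_0^{-1/2}\{Z-\mu_{Z0}(X)\}$. For each fold, define the nuisance errors
\[
\Delta_Z=H_0^{-1/2}(\mu_{Z0}-\hat\mu_Z),\quad
\Delta_D=\mu_{D0}-\hat\mu_D,\quad
\Delta_\epsilon=\mu_{Y0}-\hat\mu_Y-\theta_0^\top(\mu_{Z0}-\hat\mu_Z).
\]
Let $\|\Delta\|_X^2$ be the mean of $|\Delta(X)|^2$ with the training data held fixed.

\begin{assumption}[Positivity and moments]\label{as:mom}
For a constant $K$ not depending on $n$, almost surely $K^{-1}\le\mu_{D0}(X)\le1-K^{-1}$, $\E(\epsilon^2\mid X,D,M)\ge K^{-1}$ and $\E(\epsilon^4\mid X,D,M)\le K$. Also, $\E\{(v^\top R)^4\mid X\}\le K$ for every unit vector $v$.
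\end{assumption}

\begin{assumption}[Dimension]\label{as:dim}
$(\log n)^3\,\E\max_{i\le n}|R_i|^2=o(n)$.
\end{assumption}

\begin{assumption}[Learning rates]\label{as:rate}
For each fold, $\|\Delta_Z\|_X=o_p(1)$ and
\[
\big(\sqrt p+\sqrt n\,\|\Delta_Z\|_X\big)\big(\|\Delta_D\|_X+\|\Delta_\epsilon\|_X\big)=o_p(1).
\]
\end{assumption}

Assumption \ref{as:dim} follows from Assumption \ref{as:mom} when $p=o(\sqrt n/\log^3n)$. If the unit linear forms of $R$ are uniformly sub-Gaussian, it holds for $p=o(n/\log^3n)$. For a fixed distribution, Assumption \ref{as:rate} follows from the rate conditions of JES. If the nuisance fits are averages within a fixed set of strata with probabilities bounded below, it requires only $p=o(n)$.

\begin{theorem}\label{thm:semi}
Suppose \eqref{eq:model} and Assumptions \ref{as:mom}--\ref{as:rate} hold. For any sequence of nonzero matrices $\Lambda$ and any fixed $0<a<1/3$, the percentile limits from \eqref{eq:boot} satisfy
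\begin{gather*}
\limsup_n\Prob(\tau_0>U_a)\le2a,\qquad \limsup_n\Prob(\tau_0<L_a)\le2a,\\
\limsup_n\Prob(\tau_0\notin[L_a,U_a])\le2a+\bar\Phi(2z_a-z_{2a})\le5a/2 .
\end{gather*}
\end{theorem}

Theorem \ref{thm:semi} is proved in Appendix \ref{app:semi}. Because the sequence of distributions is arbitrary, the conclusion is uniform over any class on which the assumptions hold uniformly. The coefficients may be dense, weak or zero, and different pathways may cancel.

\subsection{Longer Pathways}

Suppose the post-treatment variables fall into $k$ ordered stages, the last being the outcome. Each stage is linear in the earlier variables, with errors of conditional mean zero. The least-squares scores of different stages are then uncorrelated. A directed path enters each stage at most once, so every linear combination of path products is $k$-affine in the stagewise coefficients.

\begin{theorem}\label{thm:depth}
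For $k\ge2$, let $C_k=\sup\{e_q(a)/a:q\in\Q_k,\ 0<a<1/3\}$.
\begin{enumerate}
\item $2^{k-1}\le C_k<\infty$.
\item For fixed $a$, $\sup_{q\in\Q_k}e_q(a)\to1$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

Thus long chains can defeat the percentile bootstrap, but its error inflation stays bounded however many mediators each stage contains. The next result applies to any consistent bootstrap of the coefficients, including one that refits a parametric adjustment for confounders.

\begin{corollary}\label{cor:fixed}
Fix the block dimensions, and let $\Sigma_n$ be positive definite and block diagonal. Suppose $\Sigma_n^{-1/2}(\hat\vartheta-\vartheta_n)$ converges in law to $N(0,I)$, and the conditional law of $\Sigma_n^{-1/2}(\hat\vartheta^b-\hat\vartheta)$ converges weakly in probability to $N(0,I)$. For nonconstant $k$-affine $\tau$ and $a<1/3$, each percentile limit for $\tau(\vartheta_n)$ has asymptotic error at most $C_ka$. For $k=2$, all the conclusions of Theorem \ref{thm:semi} hold.
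\end{corollary}

\subsection{Comparison with Other Intervals}

Write $\hat\tau=\tau(\hat\vartheta)$. The Sobel upper limit is $\hat\tau$ plus $z_a$ times the delta-method standard error. The basic bootstrap limit is $2\hat\tau-L_a$. The bias-corrected limit is the bootstrap quantile of order $\Phi(z_a+2\hat z)$, where $\Phi(\hat z)$ is the bootstrap probability of falling below $\hat\tau$. None of them has bounded error inflation.

\begin{proposition}\label{prop:others}
In the Gaussian experiment with one mediator, $\tau=\alpha\beta$ and $\Sigma=I$, there is $c>0$ such that, as $a\to0$, the worst-case error is at least
\begin{enumerate}
\item $c/\log(1/a)$ for the Sobel limit;
\item $a^{1/3+o(1)}$ for the basic limit;
\item $a\exp\{c\sqrt{\log(1/a)}\}$ for the bias-corrected limit.
\end{enumerate}
\end{proposition}

The percentile interval also has the best possible order of length at every parameter value.

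\begin{proposition}\label{prop:length}
In the Gaussian experiment with $k=2$, let $\sigma_\vartheta^2=\operatorname{Var}_\vartheta\hat\tau$. Then $\E_\vartheta(U_a-L_a)\le(12/a)^{1/2}\sigma_\vartheta$. Any interval with coverage at least $0.9$ at all parameter values has expected length at least $\sigma_\vartheta/100$ at every $\vartheta$.
\end{proposition}

\section{Discussion}

We have shown that the percentile interval for an indirect effect is uniformly valid after a small, universal change of level. This holds with data-adaptive confounding control and with nearly as many mediators as observations. The guarantee is lost if the interval is bias-corrected or reflected, or if the resampled fit is penalized as in Remark \ref{rem:lasso}. This suggests using penalization to choose which mediators to report, and the unpenalized bootstrap to quantify their effects.

Several questions remain. We do not claim that the two-sided factor $5/4$ is sharp, and the exact worst-case coverage at a fixed level is unknown. So is $C_k$ for $k\ge3$. Theorem \ref{thm:semi} concerns fixed $a$ and exact bootstrap quantiles; large-scale multiple testing would require $a$ to decrease with $n$. Finally, our approximation does not cover $p$ proportional to $n$.

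\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bei, X. and Navjeevan, M. (2026) Inference under first-order degeneracy. arXiv:2602.07377.

Berger, J. O. and Bernardo, J. M. (1989) Estimating a product of means: Bayesian analysis with reference priors. \emph{J. Amer. Statist. Assoc.}, \textbf{84}, 200--207.

Bollen, K. A. and Stine, R. (1990) Direct and indirect effects: classical and bootstrap estimates of variability. \emph{Sociol. Methodol.}, \textbf{20}, 115--140.

Borell, C. (1975) The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.}, \textbf{30}, 207--216.

B\"ucher, A. and Kojadinovic, I. (2019) A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. \emph{J. Theoret. Probab.}, \textbf{32}, 1145--1165.

Carbery, A. and Wright, J. (2001) Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.}, \textbf{8}, 233--248.

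Chen, Q. and Fang, Z. (2019) Inference on functionals under first order degeneracy. \emph{J. Econometrics}, \textbf{210}, 459--481.

Efron, B. and Tibshirani, R. (1998) The problem of regions. \emph{Ann. Statist.}, \textbf{26}, 1687--1718.

Fritz, M. S., Taylor, A. B. and MacKinnon, D. P. (2012) Explanation of two anomalous results in statistical mediation analysis. \emph{Multivariate Behav. Res.}, \textbf{47}, 61--87.

Hayes, A. F. and Scharkow, M. (2013) The relative trustworthiness of inferential tests of the indirect effect in statistical mediation analysis. \emph{Psychol. Sci.}, \textbf{24}, 1918--1927.

He, Y., Song, P. X.-K. and Xu, G. (2024) Adaptive bootstrap tests for composite null hypotheses in the mediation pathway analysis. \emph{J. R. Statist. Soc. B}, \textbf{86}, 411--434.

Jones, J., Ertefaie, A. and Strawderman, R. L. (2021) Causal mediation analysis: selection with asymptotically valid inference. arXiv:2110.06127.

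Klartag, B. (2018) Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets. \emph{J. Geom. Anal.}, \textbf{28}, 2008--2027.

Lahiry, S., Mukherjee, R. and Sur, P. (2026) Inference in high-dimensional linear mediation models. arXiv:2611.25864.

Leeb, H. and P\"otscher, B. M. (2008) Sparse estimators and the oracle property, or the return of Hodges' estimator. \emph{J. Econometrics}, \textbf{142}, 201--211.

Low, M. G. (1997) On nonparametric confidence intervals. \emph{Ann. Statist.}, \textbf{25}, 2547--2554.

MacKinnon, D. P., Lockwood, C. M. and Williams, J. (2004) Confidence limits for the indirect effect: distribution of the product and resampling methods. \emph{Multivariate Behav. Res.}, \textbf{39}, 99--128.

Miles, C. H. and Chambaz, A. (2021) Optimal tests of the composite null hypothesis arising in mediation analysis. arXiv:2107.07575.

Preacher, K. J. and Hayes, A. F. (2008) Asymptotic and resampling strategies for assessing and comparing indirect effects in multiple mediator models. \emph{Behav. Res. Methods}, \textbf{40}, 879--891.

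Robinson, P. M. (1988) Root-$N$-consistent semiparametric regression. \emph{Econometrica}, \textbf{56}, 931--954.

Rudelson, M. (1999) Random vectors in the isotropic position. \emph{J. Funct. Anal.}, \textbf{164}, 60--72.

Sobel, M. E. (1982) Asymptotic confidence intervals for indirect effects in structural equation models. \emph{Sociol. Methodol.}, \textbf{13}, 290--312.

van Garderen, K. J. and van Giersbergen, N. (2024) Moderating the mediation bootstrap for causal inference. arXiv:2412.11285.

VanderWeele, T. and Vansteelandt, S. (2014) Mediation analysis with multiple mediators. \emph{Epidemiol. Methods}, \textbf{2}, 95--115.

\endgroup

\appendix
\section{Appendix: Proof of Theorems}

\subsection{Useful Lemmas}

Let $d_q(z)$ be the distance from $z$ to $\{q\ge0\}$. We say that $q$ has \emph{scalar blocks} if $p_1=\cdots=p_k=1$. The first two lemmas reduce the problem to this case. Klartag (2018) decomposed Gaussian measure into low-dimensional Gaussians centered on the zero set of a holomorphic map. We borrow that strategy, together with the use of exponential tilting. For $k$-affine functions, the decomposition can be obtained by elementary conditioning.

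\begin{lemma}\label{lem:cond}
Let $q$ be $k$-affine and $\xi$ standard Gaussian. Then $\xi=\xi_0+W\zeta$, where the $j$th column of $W$ is a random unit vector in block $j$, $\zeta\sim N(0,I_k)$ is independent of $(\xi_0,W)$, $\E\xi_0=0$ and $q(\xi_0)=q(0)$.
\end{lemma}
\begin{proof}
Suppose $\xi_{01},\ldots,\xi_{0,j-1}$ have been defined. Let $w_j$ be the direction of the gradient of $q$ in block $j$ at $(\xi_{01},\ldots,\xi_{0,j-1},0,\ldots,0)$, or a fixed unit vector if that gradient vanishes. With $\xi_j$ the $j$th block of $\xi$, put $\zeta_j=w_j^\top\xi_j$ and $\xi_{0j}=\xi_j-\zeta_jw_j$. Since $q$ is affine in block $j$ and $\xi_{0j}\perp w_j$, inserting $\xi_{0j}$ in that block does not change its value. Hence $q(\xi_0)=q(0)$.

Given the earlier blocks, $\zeta_j\sim N(0,1)$ and $\xi_{0j}\sim N(0,I-w_jw_j^\top)$ are independent. Moreover, $w_j$ is a function of $\xi_{01},\ldots,\xi_{0,j-1}$ only. The joint law therefore factorizes as claimed, and $\E\xi_0=0$.
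\end{proof}

\begin{lemma}\label{lem:lift}
Let $g:[0,\infty)\to(0,1]$ be continuous, with $e^{t^2/2}g(t)$ nonincreasing. Suppose that every $q\in\Q_k$ with scalar blocks satisfies
\begin{equation}\label{eq:pair}
\pi_q(z)\ge g(|z|)\quad\text{and}\quad\Prob\{d_q(\xi)>t\}\le\kappa g(t)
\end{equation}
for all $z$ and $t\ge0$. Then $e_q(a)\le\kappa a$ for every $q\in\Q_k$ and $0<a<g(0)$.
\end{lemma}
\begin{proof}
We first extend \eqref{eq:pair} to all $q\in\Q_k$. Condition on $(\xi_0,W)$ in Lemma \ref{lem:cond}. The function $\tilde q(x)=q(\xi_0+Wx)$ has scalar blocks and vanishes at $0$, so it satisfies \eqref{eq:pair}, trivially so if $\tilde q\equiv0$. Since $W$ is an isometry, $d_q(\xi)\le d_{\tilde q}(\zeta)$, which gives the second inequality. For the first, put $y=W^\top z$, so that $|y|\le|z|$. Gaussian change of measure and Jensen's inequality give
\begin{align*}
e^{|z|^2/2}\pi_q(z)&=\E\big[e^{z^\top\xi}1\{q(\xi)\ge0\}\big]
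=\E\big[e^{z^\top\xi_0}e^{|y|^2/2}\pi_{\tilde q}(y)\big]\\
&\ge e^{|z|^2/2}g(|z|)\,\E e^{z^\top\xi_0}\ge e^{|z|^2/2}g(|z|).
\end{align*}

Now let $w$ be a point of $\{q\ge0\}$ nearest to $z$. The first inequality, applied to $q(w+\cdot)-q(w)$ at $z-w$, yields $\pi_q(z)\ge g\{d_q(z)\}$. As $g$ decreases strictly to zero, $a=g(t)$ for a unique $t>0$. Then $e_q(a)\le\Prob\{d_q(\xi)\ge t\}\le\kappa g(t)$, using continuity of $g$.
\end{proof}

The next lemma is the source of the factor two. Identify $\R^2$ with $\mathbb C$, and let $\mathcal H$ consist of the real parts of complex polynomials of degree at most two. This class contains all 2-affine functions with scalar blocks. It is invariant under translations, rotations and dilations.

\begin{lemma}\label{lem:circle}
Let $h\in\mathcal H$, $0\le t<1$ and $\chi=\chi(t)=\arccos\{(1+t)/2\}$.
\begin{enumerate}
\item If $h$ vanishes at a point of modulus $t$, then $\{|z|=1:h(z)\ge0\}$ has length at least $2\chi$.
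\item If $h(0)=0$, then $\{|z|=1:h(w)<0\text{ whenever }|w-z|\le t\}$ has length at most $4\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the classical three-node Szeg\H{o} quadrature rule in the following form. If $|b_1|=|b_2|=|b_3|=1$ and $s=b_1+b_2+b_3$ has $|s|<1$, then there are $\lambda_j>0$ with
\begin{equation}\label{eq:quad}
f(s)=\lambda_1f(b_1)+\lambda_2f(b_2)+\lambda_3f(b_3)\qquad\text{for all }f\in\mathcal H .
\end{equation}
To verify it, put $\omega=b_1b_2b_3$ and $B_s(z)=z^2(z-s)/(1-\bar sz)$. Then
\[
N(z):=\prod_j(z-b_j)=z^2(z-s)-\omega(1-\bar sz)=(1-\bar sz)\{B_s(z)-\omega\}.
\]
On the unit circle, $|B_s|=1$ and $zB_s'(z)/B_s(z)=2+P_s(z)$, where $P_s(z)=(1-|s|^2)/|z-s|^2$. In particular the $b_j$ are simple roots. The Lagrange weights for evaluating a quadratic at $s$ are
\[
\lambda_j=\frac{N(s)}{(s-b_j)N'(b_j)}=\frac{P_s(b_j)}{2+P_s(b_j)}>0 .
\]
Taking real parts proves \eqref{eq:quad}.

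(i) Rotate so that $h(t)=0$, and call the set $\mathcal A$. The map $B_t$ winds three times around the circle, with speed $2+P_t$. The three preimages of a point $\omega$ solve $z^2(z-t)=\omega(1-tz)$, so they sum to $t$. By \eqref{eq:quad}, one of them lies in $\mathcal A$. Hence $B_t(\mathcal A)$ is the whole circle, and $\int_{\mathcal A}(2+P_t)\ge2\pi$.

The preimages of $-1$ are $-1$ and $e^{\pm i\chi}$, so the integral of $2+P_t$ over $\{|\arg z|\le\chi\}$ is exactly $2\pi$. The integrand is positive and nonincreasing in $|\arg z|$. Any set of length less than $2\chi$ therefore has a smaller integral.

(ii) Call the set $\mathcal B$, and suppose its length exceeds $4\chi$. Since $6\chi\le2\pi$, there is a subset $\mathcal C$ of the circle, of length $6\chi$, more than two thirds of which lies in $\mathcal B$. Let $T$ be the quantile function of the uniform law on $\mathcal C$, ordered by angle. For $u$ uniform on $(0,1/3)$, the expected number of the points $T(u),T(u+1/3),T(u+2/3)$ that lie in $\mathcal B$ exceeds two. Thus $\mathcal B$ contains three points that cut the circle into arcs of lengths $2\varphi_1,2\varphi_2,2\varphi_3$, with $\varphi_j\ge\chi$ and $\sum_j\varphi_j=\pi$.

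After a rotation these points are $b_1^2,b_2^2,b_3^2$, where $b_1=-1$, $b_2=e^{i\varphi_3}$ and $b_3=e^{-i\varphi_2}$. The sum $s=b_1+b_2+b_3$ satisfies
\[
|s|^2=3-2\sum_j\cos\varphi_j=1-8\prod_j\sin(\varphi_j/2).
\]
The product is log-concave, so over the triangle of admissible angles it is smallest at a vertex. At the vertex $(\pi-2\chi,\chi,\chi)$ we have $s=2\cos\chi-1=t$. By symmetry, $|s|\le t$ throughout.

The points $w_j=b_j^2-b_js$ are therefore within distance $t$ of $b_j^2\in\mathcal B$, and $h(w_j)<0$. But $w_j=\omega(\bar b_j-\bar s)$ with $\omega=b_1b_2b_3$. So $f(z)=h\{\omega(z-\bar s)\}$ is negative at $\bar b_1,\bar b_2,\bar b_3$ and zero at their sum. This contradicts \eqref{eq:quad}.
\end{proof}

\begin{lemma}\label{lem:iso}
For $q\in\Q_k$, the function $\Phi^{-1}\circ\pi_q$ is 1-Lipschitz. For $0<a<b<1$,
\[
e_q(b)\ge\Phi\big[\Phi^{-1}\{e_q(a)\}+z_a-z_b\big].
\]
\end{lemma}
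\begin{proof}
The first claim is the Neyman--Pearson lemma for $N(z,I)$ against $N(z',I)$. It shows that $\{\pi_q\le b\}$ contains the $(z_a-z_b)$-neighborhood of $\{\pi_q\le a\}$. By Gaussian isoperimetry (Borell, 1975), the $r$-neighborhood of a set of measure $\Phi(u)$ has measure at least $\Phi(u+r)$.
\end{proof}

The next two lemmas concern scalar blocks and general $k\ge2$. The positive constants $c,C,\delta_0$ depend only on $k$, and $g_0(t)=e^{-t^2/2}/(1+t)$.

\begin{lemma}\label{lem:harm}
Let $q\in\Q_k$ have scalar blocks.
\begin{enumerate}
\item Suppose $q(z)<0$ and $h(x)=q(z+tx)/|q(z)|$ is nonpositive on $\{|x|\le1\}$. Then $\|\nabla^2h\|\le C$ on $\{|x|\le2\}$. Suppose also that $h(x_0)=0$ at $x_0=(1+\delta^2)\nu$, where $|\nu|=1$ and $0\le\delta<\delta_0$. Then $\nu^\top\nabla h(x_0)\ge c$, and the angle between $\nabla h(x_0)$ and $\nu$ is at most $C\delta$.
\item $\pi_q(z)\ge c\,g_0\{d_q(z)\}$ for all $z$.
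\item For $t\ge1$ and $L\ge0$,
\[
\Prob\{d_q(\xi)>t,\ |\xi|>t+L/t\}\le Cg_0(t)\int_L^\infty(1+u)^{2k}e^{-u}\,du .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The polynomial $h$ is harmonic, of degree at most $k$, with $h(0)=-1$. By the mean value property, $|h|$ has average one on the unit ball. Equivalence of norms bounds its first two derivatives on $\{|x|\le2\}$. Harnack's inequality gives $h(x)\le-2^{1-k}(1-|x|)$ on the unit ball.

For $r\in(\delta,\delta_0)$ we have $h(\nu)\ge-Cr^2$. Expand about $\nu$ the inequalities
\[
h\{(1-r)\nu\}\le-2^{1-k}r,\qquad h(\nu\cos r+v\sin r)\le0,
\]
where $v$ is any unit vector orthogonal to $\nu$. This gives $\nu^\top\nabla h(\nu)\ge2^{1-k}-Cr$ and $v^\top\nabla h(\nu)\le Cr$. Let $r\downarrow\delta$, use $|\nabla h(x_0)-\nabla h(\nu)|\le C\delta^2$, and take $\delta_0$ small.

(ii) Put $d=d_q(z)$, and let $w$ be a nearest point of $\{q\ge0\}$. The average of $q(w+x)$ over all coordinatewise sign changes of $x$ is $q(w)\ge0$, so $\pi_q(w)\ge2^{-k}$. With Lemma \ref{lem:iso}, this settles the case $d\le1$.

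If $d>1$, apply (i) with $t=d$, $\nu=(w-z)/d$ and $\delta=0$. For a small $\varepsilon$ depending on $k$, Taylor's theorem gives $q\{z+(d+u/d)\nu+v\}\ge0$ whenever $\varepsilon\le u\le2\varepsilon$, $v\perp\nu$ and $|v|\le\varepsilon$. These displacements from $z$ have Gaussian measure at least $cg_0(d)$.

(iii) Suppose $d_q(z)>t$ and $|z|=\rho=t+u/t$ with $u>0$. Since $q(0)=0$, part (i) applies with $\nu=-z/\rho$ and $\delta=\sqrt u/t$, provided $\delta<\delta_0$. It shows that $-z$ is within angle $C\delta$ of $\nabla q(0)$. Such $z$ occupy a fraction at most $C\delta^{k-1}$ of the sphere of radius $\rho$, and this bound is trivial for $\delta\ge\delta_0$. Integrate it against the density of $|\xi|$, using
\[
\rho^{k-1}e^{-\rho^2/2}\,d\rho\le t^{k-2}e^{-t^2/2}(1+u)^{k-1}e^{-u}\,du.\qedhere
\]
\end{proof}

For tail calculations, put $t=z_a$, so that $a\sim\phi(t)/t$. Given a unit vector $\nu$, write $z=-(t-x/t)\nu+y$ with $y\in\nu^\perp\cong\R^{k-1}$. Gaussian measure in the coordinates $(x,y)$ has density
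\begin{equation}\label{eq:dens}
\{\phi(t)/t\}\,e^{x-x^2/(2t^2)}\phi(y),
\end{equation}
and
\begin{equation}\label{eq:laplace}
\pi_q(z)=\frac{\phi(t)}t\int_{\nu^\perp}\!\int_\R1\{q(u\nu/t+v)\ge0\}\,e^{x-u-(u-x)^2/(2t^2)}\phi(v-y)\,du\,dv .
\end{equation}
If the indicator converges almost everywhere to $1\{u\ge s|v|^2/2\}$, the limiting integrand has integral $e^xm_s(y)$, where $m_s(y)=\int e^{-s|v|^2/2}\phi(v-y)\,dv$. For $s\le-1$, $m_s=\infty$. For $s>-1$,
\begin{equation}\label{eq:ms}
m_s(y)=(1+s)^{-(k-1)/2}e^{-s|y|^2/\{2(1+s)\}},\qquad
\iint_{e^xm_s(y)\le1}e^x\phi(y)\,dx\,dy=(1+s)^{k-1}.
\end{equation}

\begin{lemma}\label{lem:sharp}
$\liminf_{a\to0}\sup_{q\in\Q_k}e_q(a)/a\ge2^{k-1}$.
\end{lemma}
\begin{proof}
Fix $0<s<1$. Take $m=t/(s\sqrt k)$, $\nu=k^{-1/2}(1,\ldots,1)$ and $q(w)=\prod_{j\le k}(1+w_j/m)-1$. At $w=u\nu/t+v$, expansion gives $(mt/\sqrt k)\,q(w)\to u-s|v|^2/2$.

By the arithmetic--geometric mean inequality, $q(w)\ge0$ implies $\sum_j(m+w_j)^2\ge km^2$, that is, $u\ge-s|w|^2/2$. On this set $u+|w|^2/2\ge\varepsilon(|u|+|w|^2)$ for some $\varepsilon=\varepsilon(s)>0$. For fixed $(x,y)$, the integrand in \eqref{eq:laplace} is thus at most a constant times $e^{-\varepsilon(|u|+|v|^2)/2}$. Dominated convergence gives $\pi_q(z)/a\to e^xm_s(y)$. Fatou's lemma with \eqref{eq:dens} and \eqref{eq:ms} yields $\liminf e_q(a)/a\ge(1+s)^{k-1}$. Let $s\uparrow1$.
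\end{proof}

The last lemma replaces conditional approximation of the bootstrap by unconditional approximation of several replicates, a device discussed by B\"ucher and Kojadinovic (2019).

\begin{lemma}\label{lem:mom}
Let $\hat\tau^1,\hat\tau^2,\ldots$ be conditionally independent bootstrap replicates, and let $\xi,\xi^1,\xi^2,\ldots$ be independent standard Gaussian vectors. Suppose $q_n\in\Q_k$ and, for every $m$ and each choice of sign,
\[
\Prob\{\pm(\hat\tau^j-\tau_0)\ge0\text{ for all }j\le m\}-\Prob\{\pm q_n(\xi+\xi^j)\ge0\text{ for all }j\le m\}\to0 .
\]
Then, for $a<a'$, $\Prob(\tau_0>U_a)\le e_{q_n}(a')+o(1)$ and $\Prob(\tau_0<L_a)\le e_{-q_n}(a')+o(1)$.
\end{lemma}
\begin{proof}
Let $\hat\pi$ be the conditional probability that $\hat\tau^1\ge\tau_0$. The hypothesis says that $\E\hat\pi^m-\E\pi_{q_n}(\xi)^m\to0$ for all $m$. By polynomial approximation, the same holds for every continuous function on $[0,1]$ in place of the $m$th power. Choose one between $1_{[0,a]}$ and $1_{[0,a']}$, and note that $\tau_0>U_a$ implies $\hat\pi\le a$. The lower limit is treated in the same way.
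\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}[Proof of (i)]
Define
\[
g(t)=\frac1\pi\int_t^\infty\chi(t/\rho)\,\rho e^{-\rho^2/2}\,d\rho
=\frac{e^{-t^2/2}}\pi\int_0^\infty\chi\Big(\frac t{\sqrt{t^2+2u}}\Big)e^{-u}\,du .
\]
Then $g$ is positive and continuous, $g(0)=1/3$, and $e^{t^2/2}g(t)$ is decreasing. Let $q\in\Q_2$ have scalar blocks, and condition on $|\xi|=\rho$.

For $\rho>|z|$, the function $w\mapsto q(z+\rho w)$ vanishes at $-z/\rho$. By Lemma \ref{lem:circle}(i), the event $q(z+\xi)\ge0$ has conditional probability at least $\chi(|z|/\rho)/\pi$. Hence $\pi_q(z)\ge g(|z|)$.

The event $d_q(\xi)>t$ requires $\rho>t$. By Lemma \ref{lem:circle}(ii) applied to $w\mapsto q(\rho w)$, its conditional probability is at most $2\chi(t/\rho)/\pi$. Hence $\Prob\{d_q(\xi)>t\}\le2g(t)$. Lemma \ref{lem:lift} now applies with $\kappa=2$.
\end{proof}

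\begin{proof}[Proof of (ii)]
The first inequality is immediate if both errors are at most $a$. Otherwise we may suppose $e_q(a)=\bar\Phi(z_a-r)$, where $0<r\le z_a-z_{2a}$ by (i). Since $\pi_{-q}=1-\pi_q$, Lemma \ref{lem:iso} gives
\[
e_{-q}(a)=1-e_q(1-a)\le\bar\Phi(z_a+r).
\]
The sum $\bar\Phi(z_a-r)+\bar\Phi(z_a+r)$ increases in $r\ge0$, which proves the first inequality. Log-concavity of $\bar\Phi$ gives $2a\,\bar\Phi(2z_a-z_{2a})\le a^2$, which proves the second.
\end{proof}

\begin{proof}[Proof of (iii)]
The first limit follows from (i) and Lemma \ref{lem:sharp}. In the second, linear $q$ gives ratio one, so only an upper bound is needed.

\emph{Step 1: scalar blocks.} Take a sequence $a\to0$ with $q=q_a$ having scalar blocks, and put $t=z_a$. By Lemma \ref{lem:harm}(ii), $\pi_{\pm q}(z)\le a$ eventually implies $d_{\pm q}(z)>t'=t-C_0/t$, for a large constant $C_0$. Fix $L$, and let
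\[
\mathcal A_\pm=\{z:\pi_{\pm q}(z)\le a,\ |z|\le t'+L/t'\}.
\]
By Lemma \ref{lem:harm}(iii), $e_{\pm q}(a)\le\Prob(\xi\in\mathcal A_\pm)+\varepsilon_La$, where $\varepsilon_L\to0$ as $L\to\infty$. We may therefore restrict to a subsequence on which one of the two sets is nonempty.

Lemma \ref{lem:harm}(i) applies at each of its points, with radius $t'$ and $\delta\le\sqrt L/t'$. It gives $\nabla q(0)\ne0$ and $\|\nabla^2q\|\le C|\nabla q(0)|/t$. Rescale $q$ so that $\nu=\nabla q(0)$ is a unit vector. Along a further subsequence, $t\,q(u\nu/t+v)\to u-s|v|^2/2$ for some $s\in\R$.

The angle bound in the same lemma confines the coordinates $(x,y)$ of $\mathcal A_+$ to a bounded set depending only on $L$. Fatou's lemma in \eqref{eq:laplace} gives $\liminf\pi_q(z)/a\ge e^xm_s(y)$. The reverse Fatou lemma, with \eqref{eq:dens} and \eqref{eq:ms}, then gives
\[
\limsup\Prob(\xi\in\mathcal A_+)/a\le(1+s)_+ .
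\]
Replacing $q$ by $-q$ gives the bound $(1-s)_+$ for $\mathcal A_-$. Both ratios are also at most $2$ by (i), and $\min\{2,(1+s)_+\}+\min\{2,(1-s)_+\}=2$. Letting $L\to\infty$ proves the claim for scalar blocks.

\emph{Step 2: an integrated bound for arbitrary blocks.} Apply Lemma \ref{lem:cond} to $q(\sqrt2\,\cdot)$ and the vector $(\xi+\xi')/\sqrt2=\xi_0+W\zeta$. Write the independent vector $(\xi-\xi')/\sqrt2$ as $\xi_0'+W\zeta'$, with $W^\top\xi_0'=0$. Given $(\xi_0,\xi_0',W)$, the vectors $\zeta_\pm=(\zeta\pm\zeta')/\sqrt2$ are independent and standard Gaussian. Moreover,
\[
\xi=(\xi_0+\xi_0')/\sqrt2+W\zeta_+,\qquad q(\xi+\xi')=\tilde q(\zeta_++\zeta_-),
\]
where $\tilde q(x)=q(\sqrt2\,\xi_0+Wx)$ has scalar blocks and vanishes at $0$. Therefore $\pi_{\pm q}(\xi)=\E\{\pi_{\pm\tilde q}(\zeta_+)\mid\xi\}$. Since $\int_0^be_q(u)\,du=\E\{b-\pi_q(\xi)\}_+$, Jensen's inequality and Step 1 give
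\begin{equation}\label{eq:int}
\sup_{q\in\Q_2}\int_0^b\{e_q(u)+e_{-q}(u)\}\,du\le\{1+o(1)\}b^2\qquad(b\to0).
\end{equation}

\emph{Step 3: removing the integral.} Suppose $e_{\pm q}(a)/a\to r_\pm\in[0,2]$ along a sequence. For fixed $\lambda>1$ we have $z_a-z_{\lambda a}\sim(\log\lambda)/z_a$, so Lemma \ref{lem:iso} gives $\liminf e_{\pm q}(\lambda a)/a\ge\lambda r_\pm$. Taking $b=La$ in \eqref{eq:int} and applying Fatou's lemma, we obtain $(r_++r_-)(L^2-1)/2\le L^2$ for every $L>1$. Hence $r_++r_-\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:semi}}\label{app:semi}

We use two published inequalities. For independent random vectors $w_i\in\R^d$, the inequality of Rudelson (1999) and symmetrization give
\begin{equation}\label{eq:rud}
\E\Big\|\sum_i(w_iw_i^\top-\E w_iw_i^\top)\Big\|\le C\Big\{\rho+\Big(\rho\,\Big\|\sum_i\E w_iw_i^\top\Big\|\Big)^{1/2}\Big\},
\end{equation}
where $\rho=\log(2d)\,\E\max_i|w_i|^2$. For a nonzero polynomial $f$ of degree at most two in a Gaussian vector, Carbery and Wright (2001) give
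\begin{equation}\label{eq:cw}
\Prob\{|f|\le\varepsilon(\E f^2)^{1/2}\}\le C\sqrt\varepsilon .
\end{equation}
In both, $C$ is universal.

\begin{proof}
By Theorem \ref{thm:main} and continuity of its bounds in $a$, it suffices to verify the hypothesis of Lemma \ref{lem:mom} with $k=2$. Note that $p=o(n)$, because $\E|R|^2=p+1$.

Fix $m$, and let $G^1,\ldots,G^m$ be independent weight vectors. For either resampling scheme there are $C$ and $\varepsilon_n\to0$ such that, with probability tending to one, for all $j,l\le m$,
\begin{gather*}
\Big|\frac1n\sum_iG_i^j-1\Big|+\Big|\frac1n\sum_iG_i^jG_i^l-1-1\{j=l\}\Big|\le\varepsilon_n,\\
\frac1n\sum_i(G_i^j)^4\le C,\qquad\max_iG_i^j\le C\log n .
\end{gather*}
The weights are independent of the data, so we may treat them as an arbitrary deterministic sequence with these properties. We omit $j$ in Steps 1 and 2.

\emph{Step 1: standardization.} Let $\sigma^2=\E\{D-\mu_{D0}(X)\}^2$ and $\Omega=\E\eta\eta^\top$. The matrix
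\[
A=\begin{pmatrix}\sigma^{-1}&0\\-\Omega^{-1/2}\alpha_0&\Omega^{-1/2}\end{pmatrix}
\]
satisfies $AH_0A^\top=I$. It differs from $H_0^{-1/2}$ by an orthogonal factor, so we may use it in the definitions of $R$ and $\Delta_Z$. Then $R=(R_0,R_1^\top)^\top$, with $R_0=\{D-\mu_{D0}(X)\}/\sigma$ and $R_1=\Omega^{-1/2}\eta$. Positivity gives $K^{-1}\le\sigma\le1$ and $K^{-1}\le|R_0|\le K$.

Put $\hat R_i=R_i+\Delta_Z(X_i)$, $\hat\epsilon_i=\epsilon_i+\Delta_\epsilon(X_i)$ and $\hat J=n^{-1}\sum_iG_i\hat R_i\hat R_i^\top$. Let $\Pi$ delete the first coordinate. When $\hat J$ is invertible, the normal equations read
\begin{align*}
x_n&:=\sqrt n\,\sigma\Omega^{-1/2}(\hat\alpha^b-\alpha_0)=\hat J_{00}^{-1}n^{-1/2}\sum_iG_i\hat R_{0i}\hat R_{1i},\\
y_n&:=\sqrt n\,\Omega^{1/2}(\hat\beta^b-\beta_0)=\Pi\hat J^{-1}n^{-1/2}\sum_iG_i\hat R_i\hat\epsilon_i .
\end{align*}
Thus $\hat\tau^b-\tau_0$ is a positive deterministic multiple of $f(x_n,y_n)$, where
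\[
f(x,y)=\ell_1^\top x+\ell_2^\top y+x^\top\Gamma y,\qquad|\ell_1|^2+|\ell_2|^2+\|\Gamma\|_F^2=1,
\]
with deterministic coefficients that depend on $n$.

Define $V_1=R_0R_1$ and $V_2=\epsilon R_1$. By \eqref{eq:model}, $V=(V_1,V_2)$ is centered and its covariance $\Sigma$ is block diagonal. By Assumption \ref{as:mom}, $cI\preceq\Sigma\preceq CI$ and $\E(v^\top V)^4\le C|v|^4$. Put $S=(S_1,S_2)=n^{-1/2}\sum_iG_iV_i$ and $T=n^{-1/2}\sum_iG_iR_i\epsilon_i$, so that $S_2=\Pi T$.

\emph{Step 2: $f(x_n,y_n)=f(S)+o_p(1)$.} By \eqref{eq:rud} and Assumption \ref{as:dim},
\begin{equation}\label{eq:gram}
\Big\|\frac1n\sum_iG_iR_iR_i^\top-I\Big\|=o_p(1),\qquad\Big\|\frac1n\sum_iG_i^2R_iR_i^\top\Big\|=O_p(1).
\end{equation}
Conditioning on the training data of each fold shows that $n^{-1}\sum_iG_i|\Delta_Z(X_i)|^2=o_p(1)$. Hence $\|\hat J-I\|=o_p(1)$ by Cauchy--Schwarz.

Next, $\hat R\hat\epsilon-R\epsilon=\Delta_Z\epsilon+R\Delta_\epsilon+\Delta_Z\Delta_\epsilon$. Within a fold and given its training data, the first two terms are centered. Their weighted sums, divided by $\sqrt n$, have mean squared norms at most $C\|\Delta_Z\|_X^2$ and $Cp\|\Delta_\epsilon\|_X^2$. The corresponding sum for the third term has mean norm at most $C\sqrt n\|\Delta_Z\|_X\|\Delta_\epsilon\|_X$. All three are $o_p(1)$ by Assumption \ref{as:rate}. The same bounds apply to $\hat R_0\hat R_1-R_0R_1$, with $R_0$ and $\Delta_D/\sigma$ in place of $\epsilon$ and $\Delta_\epsilon$. Consequently, with remainders measured in Euclidean norm,
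\begin{equation}\label{eq:rem}
x_n-S_1=(\hat J_{00}^{-1}-1)S_1+o_p(1),\qquad y_n-S_2=\Pi(\hat J^{-1}-I)T+o_p(1).
\end{equation}

These differences need not be small in norm, but they enter only through
\begin{equation}\label{eq:diff}
f(x_n,y_n)-f(S)=(x_n-S_1)^\top(\ell_1+\Gamma S_2)+(\ell_2+\Gamma^\top x_n)^\top(y_n-S_2).
\end{equation}
Second moments show that $\ell_1^\top S_1$, $|\Gamma S_2|$ and $|\Gamma^\top S_1|$ are $O_p(1)$, and hence so is $|\Gamma^\top x_n|$.

Let $\mathcal F$ be generated by all $(X_i,D_i,M_i)$ and any auxiliary randomness in the fits. Both $\hat J$ and $x_n$ are $\mathcal F$-measurable, because $\hat\mu_Z$ does not use the outcomes. Given $\mathcal F$, the $\epsilon_i$ are independent and centered with bounded variances. By \eqref{eq:gram}, $w^\top T=O_p(|w|)$ for any $\mathcal F$-measurable $w$. Taking $w=\Pi^\top\Gamma^\top S_1$ gives $S_1^\top\Gamma S_2=O_p(1)$, so the first term of \eqref{eq:diff} is $o_p(1)$ by \eqref{eq:rem}. Taking $w=(\hat J^{-1}-I)\Pi^\top(\ell_2+\Gamma^\top x_n)$, whose norm is $o_p(1)$, shows that the second term is $o_p(1)$.

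\emph{Step 3: Gaussian replacement.} Let $F:\R^m\to\R$ be bounded with three bounded derivatives. Following Lindeberg's method, replace the $V_i$ one at a time by independent $N(0,\Sigma)$ vectors in $\E F\{f(S^1),\ldots,f(S^m)\}$. Let $S_{-i}^j$ be the hybrid sum without its $i$th term. Inserting either version of $V_i$ changes $f(S^j_{-i})$ by $u_j+v_j$, where
\[
u_j=n^{-1/2}G_i^j\,\nabla f(S^j_{-i})^\top V_i,\qquad v_j=n^{-1}(G_i^j)^2\,V_{1i}^\top\Gamma V_{2i}.
\]
Unit linear forms of $S^j_{-i}$ have bounded fourth moments. Minkowski's inequality, applied to the sum of squared coordinates, therefore gives $\E|\nabla f(S^j_{-i})|^4\le C$. The singular values of $\Gamma$ sum to at most $\sqrt p$, so its singular value decomposition gives $\E(V_{1i}^\top\Gamma V_{2i})^2\le Cp$. With $\bar G_i=\max_jG_i^j$, we obtain
\[
\E|u|^4\le C\bar G_i^4/n^2,\qquad\E|v|^2\le C\bar G_i^4p/n^2 .
\]
At $w=\{f(S_{-i}^j)\}_{j\le m}$, Taylor's theorem gives
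\[
F(w+u+v)=F(w)+\nabla F(w)^\top(u+v)+\tfrac12u^\top\nabla^2F(w)u+O(|u|^3+|u||v|+|v|^2).
\]
The expectations of the explicit terms depend on $V_i$ only through its first two moments, so they agree for the two versions. The expected remainders sum over $i$ to $O(\sqrt{p/n})=o(1)$.

\emph{Step 4: conclusion.} After replacement, $(S^1,\ldots,S^m)$ is Gaussian with covariance $\Upsilon_n\otimes\Sigma$, where $(\Upsilon_n)_{jl}=n^{-1}\sum_iG_i^jG_i^l$ and $\Upsilon_n\to\Upsilon=I+\mathbf1\mathbf1^\top$. Represent $S^j$ as $\sum_l(\Upsilon_n^{1/2})_{jl}N^l$, with independent $N^l\sim N(0,\Sigma)$. The variables $\ell_1^\top N_1^l$, $\ell_2^\top N_2^l$ and $N_1^{l\top}\Gamma N_2^{l'}$ are bounded in $L^2$, the last because the blocks are independent. Replacing $\Upsilon_n$ by $\Upsilon$ thus changes each $f(S^j)$ by $o(1)$ in $L^2$.

The resulting vector has the law of $\{q_n(\xi+\xi^j)\}_{j\le m}$, where $q_n=f\circ\Sigma^{1/2}\in\Q_2$. Its coordinates have second moments bounded away from zero. By \eqref{eq:cw}, we may pass from smooth $F$ to indicators of orthants. With Step 2, this is the hypothesis of Lemma \ref{lem:mom}.
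\end{proof}

\subsection{Proof of Theorem \ref{thm:depth} and Corollary \ref{cor:fixed}}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
(i) Since $d_q(z)\le|z|$, Lemma \ref{lem:harm}(ii), and (iii) with $L=0$, give \eqref{eq:pair} for $g=cg_0$ and a constant $\kappa$ depending only on $k$. The range $t<1$ is covered by enlarging $\kappa$. Lemma \ref{lem:lift} yields $C_k\le\max(\kappa,1/c)$. The lower bound is Lemma \ref{lem:sharp}.

(ii) For $N\sim N(0,1)$, $\E|1+\sqrt2\,\varepsilon N|^{1/2}=1-\varepsilon^2/4+o(\varepsilon^2)$. Fix $\varepsilon$ so that this equals some $r<1$, and take $q(x)=\prod_{j\le k}(1+\varepsilon x_j)-1$. Markov's inequality gives $\E\pi_q(\xi)=\Prob\{q(\xi+\xi')\ge0\}\le r^k$. Hence $e_q(a)\ge1-r^k/a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
Rescale $\tau(\vartheta_n+\Sigma_n^{1/2}x)-\tau(\vartheta_n)$ so that its coefficient vector has norm one. Every subsequence has a further subsequence on which these polynomials converge to some $q\in\Q_k$. The standardized estimation error and $m$ conditionally independent bootstrap errors converge jointly to $(\xi,\xi^1,\ldots,\xi^m)$. Since $q(\xi+\xi^j)$ has no atoms, the continuous mapping theorem verifies the hypothesis of Lemma \ref{lem:mom}. Apply Theorems \ref{thm:main} and \ref{thm:depth}, and let $a'\downarrow a$.
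\end{proof}

\subsection{Proof of Propositions \ref{prop:others} and \ref{prop:length}}

\begin{proof}[Proof of Proposition \ref{prop:others}]
Put $t=z_a\sim\sqrt{2\log(1/a)}$.

(i) Take $\alpha=\beta=1$. The Sobel limit $\hat\alpha\hat\beta+t|\hat\vartheta|$ is below one whenever $t\ge1$ and $|\hat\vartheta|\le1/(2t)$. This event has probability at least $c/t^2$.

For the other parts, rotate the coordinates and double the target, so that $\tau(u,v)=u^2-v^2$.

(ii) Put $r=\sqrt{2\log(1/a)}$. Since $\Prob(|\xi'|>r)=a$, we have $L_a\ge\min_{|h|\le r}\tau(\hat\vartheta+h)$. The basic limit is thus at most $r^2b(\hat\vartheta/r)$, for the continuous function $b(x)=2\tau(x)-\min_{|h|\le1}\tau(x+h)$. At $x_0=(2/\sqrt3,0)$ and for $|h|\le1$,
\[
\tau(x_0+h)\ge(2/\sqrt3+h_1)^2+h_1^2-1\ge-1/3,
\]
so $b(x_0)\le3$. Take $\vartheta=r(\sqrt3+\varepsilon,0)$. For large $r$, the limit fails whenever $|\hat\vartheta-rx_0|\le1$. This event has probability $\exp\{-(1/\sqrt3+\varepsilon)^2r^2/2+O(r)\}$. Let $\varepsilon\downarrow0$.

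(iii) At $\hat\vartheta=(0,v)$, with $N\sim N(0,1)$ and $v\to\infty$,
\[
\Phi(\hat z)=\E\bar\Phi\big(\sqrt{v^2+N^2}-v\big)+\E\bar\Phi\big(\sqrt{v^2+N^2}+v\big)=\frac12-\frac{\phi(0)}{2v}+o(1/v).
\]
By continuity, there are $v_0$ and $\varepsilon>0$ such that $\hat z\le-2\varepsilon$ on the box $\varepsilon\le u\le2\varepsilon$, $|v-v_0|\le\varepsilon$. On this box $\tau(\hat\vartheta^b)\le(2\varepsilon+|\xi_1'|)^2$. The quantile of order $\Phi(t-4\varepsilon)$ of $|\xi_1'|$ is $t-4\varepsilon+o(1)$. The bias-corrected limit is therefore at most $\{t-2\varepsilon+o(1)\}^2<t^2$. At $\vartheta=(t,0)$ it fails on the whole box, which has probability at least $c\,\phi(t-\varepsilon)\ge c'ae^{\varepsilon t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:length}]
Write $q(x)=\ell^\top x+x_1^\top\Gamma x_2$, so that $\sigma_\vartheta^2=|\ell|^2+\|\Gamma\|_F^2$. The bootstrap variance has expectation $|\ell|^2+3\|\Gamma\|_F^2\le3\sigma_\vartheta^2$. The inequalities of Chebyshev and Jensen give the upper bound.

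The lower bound uses a standard mixture argument (see Low, 1997). Consider two priors on a shift $h$ of the standardized mean, omitting the first if $\ell=0$ and the second if $\Gamma=0$. The first is a point mass at $\pm\ell/(2|\ell|)$, with the sign chosen so that $|q(h)|\ge|\ell|/2$. For the second, take a singular value decomposition $\Gamma=\sum_js_ju_jv_j^\top$ and independent random signs $\varepsilon_j$, and put
\[
h=\tfrac12\sum_j\varepsilon_j(s_j/\|\Gamma\|_F)^{1/2}(u_j,v_j).
\]
Then $q(h)=\ell^\top h+\|\Gamma\|_F/4\ge\|\Gamma\|_F/4$ with probability at least $1/2$. The likelihood ratios of the two mixtures to the law at $\vartheta$ have second moments $e^{1/4}$ and $\prod_j\cosh\{s_j/(2\|\Gamma\|_F)\}\le e^{1/8}$.

Let $r=\max(|\ell|/2,\|\Gamma\|_F/4)\ge\sigma_\vartheta/\sqrt{20}$. Under one of the mixtures, the interval contains a point at distance at least $r$ from $\tau(\vartheta)$ with probability at least $0.45$. By Cauchy--Schwarz, this event has probability at least $0.45^2e^{-1/4}>0.15$ at $\vartheta$. With probability at least $0.05$, the interval contains both such a point and $\tau(\vartheta)$. Its expected length is therefore at least $0.05r\ge\sigma_\vartheta/100$.
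\end{proof}

\end{document}
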